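\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{example}{\underline{Example}}[section]
\newtheorem{remark}{\underline{Remark}}[section]

\begin{document}
\title{A Short Proof of the Two-Phase Optimal Policy for Energy Harvesting Transmitters with Non-Ideal Circuit Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that runs on harvested energy and pays a fixed circuit power whenever it is on must balance \emph{energy efficiency} (EE) against \emph{spectrum efficiency} (SE). For a constant channel and known energy arrivals, Xu and Zhang showed that the throughput is maximized by a \emph{two-phase} policy: on-off transmission at the EE-maximizing power, followed by continuous transmission along a non-decreasing staircase. In this paper, we give a short and self-contained proof of their theorem. First, we show that each power level of the policy maximizes the rate minus the cost of the consumed power, at a price that never rises over time. We then compare the policy with an arbitrary feasible one by a single summation by parts. The argument treats both phases together and works directly on the non-convex continuous-time problem. It needs no convex reformulation, exchange argument, or result for ideal circuits. It identifies all optimal policies, and the rate function need not be differentiable.
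\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, circuit power, off-line power control, energy efficiency, summation by parts.
\end{IEEEkeywords}

\section{Introduction}\label{sec:introduction}

\IEEEPARstart{E}{nergy} harvesting frees a wireless transmitter from the grid, but energy can then be spent only after it has arrived. With ideal circuits, a concave rate function favors spreading the energy as evenly as the arrivals permit, and the optimal power is a non-decreasing staircase \cite{Yang,Ho}. A fixed circuit power has the opposite effect. It makes slow transmission wasteful, and favors bursts at the power that maximizes the \emph{energy efficiency} (EE) in bits per Joule \cite{Miao}. Xu and Zhang \cite[Theorem 3.1]{Xu} determined how the two effects combine: the transmitter sends EE-maximizing bursts up to an explicit switching time, and follows the staircase afterwards.

The existing derivations follow two routes. The first is to improve or decompose a candidate policy. In \cite{Xu}, Jensen's inequality reduces the problem to finitely many variables, the single-epoch case is solved, and the horizon is split in two. The first part is handled by a relaxation, and the second by an exchange argument together with \cite[Theorem 1]{Yang}. A further exchange argument justifies the split. Bai, Li and Nossek \cite{Bai} construct the policy from a set of optimality criteria. Devillers and G\"und\"uz \cite{Devillers} reduce the closely related problem of battery leakage to single-packet problems.

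The second route is to make the problem convex by a perspective transformation and to analyze its Karush-Kuhn-Tucker (KKT) conditions \cite{Orhan,Wang,Nan}. These works also cover features not considered here, such as fading, finite batteries or data deadlines. The argument closest to ours is that of Nan, Chen, Wang and Ni \cite{Nan}, given for the companion problem of energy minimization. Starting from the KKT conditions, they classify the possible behaviors within an epoch, locate the instants at which the rate can change, and then exhibit multipliers for a ``clipped string-tautening'' schedule.

In this paper, we show that the theorem of \cite{Xu} requires neither the decomposition nor the convex program. The main points are the following.
\begin{itemize}
\item First, we account for the circuit power by a pointwise inequality. If energy is priced below the maximum EE, then staying off is worse than transmitting at the EE-maximizing power. Hence the tangent bound for the rate function at any higher power also holds in the off mode, which is the only source of non-convexity.

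\item We then apply this inequality at every instant and sum by parts. The resulting chain, (\ref{eq:chain}) below, proves optimality over the whole horizon. Its equality case gives all optimal policies. In particular, the per-epoch reduction and the decoupling of the two phases are consequences of the proof rather than steps in it.
\end{itemize}

The tools themselves are classical. A tangent bound followed by summation by parts is a standard way to prove majorization inequalities \cite{Marshall}. That prices can certify optimality without convexity is Everett's principle \cite{Everett}, and the subtractive form of a ratio maximization is associated with Dinkelbach \cite{Dinkelbach}. Our contribution is to show that these tools suffice for the whole theorem. The only outside facts that the proof uses are the properties of a tangent line recalled in Section \ref{sec:model}.

Section \ref{sec:model} describes the model and the problem. Section \ref{sec:offline} states the pointwise inequality and the theorem, and Section \ref{sec:conclusion} closes the paper. The two appendices contain the complete proof.

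\section{System Model and Problem Formulation}\label{sec:model}

We adopt the model of \cite{Xu}. Let $0=t_0<t_1<\cdots<t_N=T$. An amount of energy $E_i\ge 0$ enters a battery of unlimited capacity at time $t_i$, $i=0,\ldots,N-1$, and all of these data are known in advance. The $i$th \emph{epoch} is $(t_{i-1},t_i]$, with length $L_i=t_i-t_{i-1}$. The energy that has arrived before $t_i$ is
\begin{equation}
H_i=\sum_{j=0}^{i-1}E_j,\qquad H_0=0.
\end{equation}
With circuit power $\alpha>0$, a transmit power $P\ge0$ drains the battery at the rate
\begin{equation}
c(P)=\begin{cases}P+\alpha, & P>0,\\ 0, & P=0.\end{cases}
\end{equation}

The data rate $R(P)$ is increasing and strictly concave on $[0,\infty)$, with $R(0)=0$. The slopes of its chords are therefore positive and strictly decreasing. Hence its right derivative $R'_+(p)$, $p>0$, is finite, non-negative and non-increasing, and
\begin{equation}\label{eq:tangent}
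R(P)<R(p)+R'_+(p)(P-p),\quad P\ge0,\ P\ne p.
\end{equation}
The EE-maximizing power and the maximum EE are
\begin{equation}\label{eq:ee}
P_{ee}=\mathop{\arg\max}_{P>0}\frac{R(P)}{P+\alpha},\qquad
\lambda_{ee}=\frac{R(P_{ee})}{P_{ee}+\alpha}>0.
\end{equation}
As in \cite{Xu}, the maximum is taken to be attained. This holds for $R(P)=W\log_2(1+\gamma P)$ with $W,\gamma>0$, since the ratio then tends to zero at both ends of $(0,\infty)$.

A \emph{policy} is a measurable function $P(t)\ge0$ on $(0,T]$, and policies that agree almost everywhere are identified. The off-line problem is
\begin{align}\label{eq:problem}
\max_{P(\cdot)}~~& U(P)=\int_0^T R(P(t))\,{\rm d}t\nonumber\\
{\rm s.t.}~~&\int_0^{t_i}c(P(t))\,{\rm d}t\le H_i,\quad i=1,\ldots,N.
\end{align}

\begin{remark}\label{remark:finite}
The theorem in \cite{Xu} is stated for the following version of (\ref{eq:problem}), in which epoch $i$ uses one power $P_i$ for a time $l_i^{\rm on}$ and is otherwise silent:
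\begin{align}\label{eq:finite}
\max_{P_i>0,\ 0\le l_i^{\rm on}\le L_i}~~&\sum_{i=1}^N l_i^{\rm on}R(P_i)\nonumber\\
{\rm s.t.}~~&\sum_{j=1}^i (P_j+\alpha)l_j^{\rm on}\le H_i,\quad i=1,\ldots,N.
\end{align}
We solve (\ref{eq:problem}) itself. Its optimal policies turn out to have this form, so (\ref{eq:finite}) is solved at the same time.
\end{remark}

\section{Off-Line Optimization}\label{sec:offline}

In this section, we first consider a single instant, and then the whole horizon.

\subsection{Pointwise Inequality}

The following lemma is the only place where the non-convexity of $c(\cdot)$ needs attention.

\begin{lemma}\label{lemma:price}
1) For every $P\ge0$,
\begin{equation}\label{eq:price0}
R(P)\le\lambda_{ee}\,c(P),
\end{equation}
with equality if and only if $P\in\{0,P_{ee}\}$.

2) Let $p>P_{ee}$ and $\lambda=R'_+(p)$. Then $\lambda<\lambda_{ee}$, and for every $P\ge0$,
\begin{equation}\label{eq:price1}
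R(P)-R(p)\le\lambda\big(c(P)-c(p)\big),
\end{equation}
with equality if and only if $P=p$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{appendix:lemma}.
\end{IEEEproof}

\subsection{Optimal Two-Phase Policy}

For $0\le a<b\le N$, define
\begin{equation}
\bar P(a,b)=\frac{H_b-H_a}{t_b-t_a}-\alpha.
\end{equation}
This is the power left for transmission when $E_a+\cdots+E_{b-1}$ is spread evenly over $(t_a,t_b]$.

The policy of \cite{Xu} is specified by two recursions. The first starts from $i_{ee,0}=0$ and sets
\begin{equation}\label{eq:rec1}
i_{ee,j}=\min\big\{i>i_{ee,j-1}:\bar P(i_{ee,j-1},i)\le P_{ee}\big\},
\end{equation}
where $i\le N$, for as long as this set is non-empty. Its last index, possibly $0$, is denoted by $i_{ee}$. The second starts from $n_0=i_{ee}$ and sets
\begin{equation}\label{eq:rec2}
n_k\in\mathop{\arg\min}_{n_{k-1}<i\le N}\bar P(n_{k-1},i),\quad p_k=\bar P(n_{k-1},n_k),
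\end{equation}
until $n_K=N$. Ties may be broken arbitrarily, and $K=0$ if $i_{ee}=N$.\footnote{The displayed formulas of \cite[Theorem 3.1]{Xu} use one letter for both the epochs and the steps of the staircase. We index the steps separately by $k$, as intended by the algorithm given there.}

\begin{theorem}[Xu and Zhang \cite{Xu}]\label{theorem:main}
The levels in (\ref{eq:rec2}) satisfy
\begin{equation}\label{eq:levels}
P_{ee}<p_1\le\cdots\le p_K.
\end{equation}
Problem (\ref{eq:problem}) has an optimal solution, and a policy is optimal if and only if it is \emph{two-phase}, in the following sense.
\begin{enumerate}
\item On $(0,t_{i_{ee}}]$, it takes only the values $0$ and $P_{ee}$, and its on-times $l_i^{\rm on}\in[0,L_i]$ satisfy
\begin{equation}\label{eq:phase1}
(P_{ee}+\alpha)\sum_{i=1}^{j}l_i^{\rm on}\le H_j,\quad j=1,\ldots,i_{ee},
\end{equation}
with equality for $j=i_{ee}$.
\item On $(t_{n_{k-1}},t_{n_k}]$, it equals $p_k$, for $k=1,\ldots,K$.
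\end{enumerate}
Accordingly, the optimal solutions of (\ref{eq:finite}) are exactly the following. For $i\le i_{ee}$, the on-times are as in 1), and $P_i=P_{ee}$ (the value of $P_i$ is immaterial if $l_i^{\rm on}=0$). For $n_{k-1}<i\le n_k$, $l_i^{\rm on}=L_i$ and $P_i=p_k$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{appendix:theorem}.
\end{IEEEproof}

The proof has a simple reading in terms of the price of energy, measured in bits per Joule.
\begin{itemize}
\item $0<t\le t_{i_{ee}}$: The price is $\lambda_{ee}$. Staying off and transmitting at $P_{ee}$ both break even, and every other power makes a loss. This explains why the on-times need not be unique.

\item $t_{i_{ee}}<t\le T$: On the $k$th step the price is $R'_+(p_k)$, which is below $\lambda_{ee}$. The power $p_k$ is now strictly more profitable than any other choice, including staying off.
\end{itemize}
The price never rises, so nothing is gained by saving energy for later. It falls only when the battery is empty, and energy that has not yet arrived cannot be spent earlier. In the language of \cite{Orhan,Nan}, the price drops are the Lagrange multipliers of the energy constraints.

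The construction in Appendix \ref{appendix:theorem} uses one burst for each step of either recursion. By (\ref{eq:levels}), it can be run as the single loop in Table \ref{table:policy}. The formula for $p$ there appears in \cite[Proposition 5.1]{Xu} for the initial power, and is the analogue of the clipping rule in \cite{Nan}.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.3}
\caption{One Optimal Off-Line Policy}
\label{table:policy}\centering
\begin{tabular}{|p{3.2in}|}
\hline
\textbf{Algorithm}\\
\hline
Set $a=0$. While $a<N$, repeat the following.\\
1) Set $p=\max\big(P_{ee},\min_{a<i\le N}\bar P(a,i)\big)$.\\
2) Let $b$ be the first index $i>a$ with $\bar P(a,i)\le p$.\\
3) From $t_a$, transmit at power $p$ for a time $(H_b-H_a)/(p+\alpha)$, and then stay off until $t_b$.\\
4) Set $a\gets b$.\\
\hline
\end{tabular}
\end{table}

\begin{example}
Take the data of \cite[Example 3.1]{Xu}. The energies $0.5$, $0.5$, $0.5$, $1$, $0.5$, $0.75$, $0.5$ J arrive at the times $0$, $4$, $6$, $11$, $14$, $16$, $18$ s, with $T=20$ s, $\alpha=0.1159$ W and $R(P)=\log_2(1+100P)$ Mbps. Then $P_{ee}\approx79.2$ mW. Recursion (\ref{eq:rec1}) gives the indices $1$ and $3$, so the first phase ends at $11$ s. Recursion (\ref{eq:rec2}) gives $n_1=5$ and $n_2=7$, with $p_1=184.1$ mW and $p_2=196.6$ mW. The throughput is about $63.14$ Mbits, as reported in \cite{Xu}. The three prices are about $16.18$, $7.43$ and $6.98$ Mbits/J. By (\ref{eq:chain}), any policy that carries energy across $t=11$ s loses at least $8.7$ Mbits per Joule carried.
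\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

In this paper, we derived the two-phase theorem of \cite{Xu}, including the description of all optimal policies, from a pointwise inequality and one summation by parts. The two phases differ only in whether the price of energy equals the maximum EE or lies below it. The proof relies on the prices being non-increasing, which is a feature of the constant channel and unlimited battery in \cite{Xu}. For fading channels and finite batteries, we refer to \cite{Orhan}.

\appendices

\section{Proof of Lemma \ref{lemma:price}}\label{appendix:lemma}

Both sides of (\ref{eq:price0}) vanish at $P=0$. For $P>0$, (\ref{eq:price0}) restates (\ref{eq:ee}). Equality then holds only at $P_{ee}$, because the strictly concave function $R(P)-\lambda_{ee}(P+\alpha)$ has at most one maximizer. This proves 1).

For 2), the case $P>0$ is (\ref{eq:tangent}), since $c(P)-c(p)=P-p$. Taking $P=P_{ee}$ in (\ref{eq:tangent}) and then using 1), we get
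\begin{equation}
\lambda(p-P_{ee})<R(p)-R(P_{ee})\le\lambda_{ee}(p-P_{ee}).
\end{equation}
Hence $\lambda<\lambda_{ee}$, and
\begin{align}
R(p)-\lambda c(p)&>R(P_{ee})-\lambda c(P_{ee})\nonumber\\
&=(\lambda_{ee}-\lambda)\,c(P_{ee})>0.
\end{align}
This is (\ref{eq:price1}) for $P=0$, with strict inequality.

\section{Proof of Theorem \ref{theorem:main}}\label{appendix:theorem}

First, we check (\ref{eq:levels}), for which we may assume $K\ge1$. Recursion (\ref{eq:rec1}) stopped at $n_0$, so $p_1=\bar P(n_0,n_1)>P_{ee}$. For $1\le k<K$, the number $\bar P(n_{k-1},n_{k+1})$ is an average of $p_k$ and $p_{k+1}$ with positive weights. It is at least $p_k$ by the choice of $n_k$, so $p_{k+1}\ge p_k$.

Second, we show that two-phase policies exist and are feasible. Let $a<b$ be consecutive indices of either recursion, and let $p$ be $P_{ee}$ for (\ref{eq:rec1}) and the corresponding $p_k$ for (\ref{eq:rec2}). In both cases, the definition of $b$ gives
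\begin{equation}\label{eq:burst}
\bar P(a,b)\le p\le\bar P(a,i),\quad a<i<b.
\end{equation}
Transmit at power $p$ from $t_a$ until the energy $H_b-H_a$ is spent, and then stay off until $t_b$. By the left inequality, this burst fits in $(t_a,t_b]$, and it fills the interval when $p=p_k$. By the right inequality, the energy it uses up to $t_i$ is at most $(p+\alpha)(t_i-t_a)\le H_i-H_a$. Joining the bursts thus gives a feasible two-phase policy. Any other two-phase policy obeys (\ref{eq:phase1}), has used the same energy $H_{n_0}$ by $t_{n_0}$, and agrees with this one afterwards. Hence every two-phase policy is feasible and has used exactly $H_{n_k}$ by $t_{n_k}$, for $k=0,\ldots,K$.

Next, we compare a two-phase policy $P^*$ with an arbitrary feasible policy $P$. Both throughputs are finite by (\ref{eq:price0}). Let $S_0=(0,t_{n_0}]$ and $\lambda_0=\lambda_{ee}$. For $1\le k\le K$, let $S_k=(t_{n_{k-1}},t_{n_k}]$ and $\lambda_k=R'_+(p_k)$. Put $\lambda_{K+1}=0$. By (\ref{eq:levels}) and Lemma \ref{lemma:price},
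\begin{equation}
\lambda_0>\lambda_1\ge\cdots\ge\lambda_{K+1}=0,
\end{equation}
and for $t\in S_k$, $k=0,\ldots,K$,
\begin{equation}\label{eq:pointwise}
R(P(t))-R(P^*(t))\le\lambda_k\big(c(P(t))-c(P^*(t))\big).
\end{equation}
For $k=0$, this uses the fact that $P^*(t)\in\{0,P_{ee}\}$ attains equality in (\ref{eq:price0}). The energy that $P$ leaves unspent at $t_{n_k}$ is
\begin{align}
B_k&=H_{n_k}-\int_0^{t_{n_k}}c(P(t))\,{\rm d}t\nonumber\\
&=\int_0^{t_{n_k}}\big(c(P^*(t))-c(P(t))\big)\,{\rm d}t,
\end{align}
and $B_k\ge0$ by feasibility. Put $B_{-1}=0$. Integrating (\ref{eq:pointwise}) and summing by parts yields
\begin{align}\label{eq:chain}
U(P)-U(P^*)&\le\sum_{k=0}^K\lambda_k(B_{k-1}-B_k)\nonumber\\
&=-\sum_{k=0}^K(\lambda_k-\lambda_{k+1})B_k\le0.
\end{align}
Thus every two-phase policy is optimal.

Conversely, if $P$ is optimal, then equality holds throughout (\ref{eq:chain}). So (\ref{eq:pointwise}) is an equality almost everywhere, and Lemma \ref{lemma:price} gives $P(t)\in\{0,P_{ee}\}$ on $S_0$ and $P(t)=p_k$ on $S_k$ for $k\ge1$. Also $B_0=0$, because $\lambda_0>\lambda_1$. Together with feasibility, this gives (\ref{eq:phase1}) with equality at $j=i_{ee}$. Hence $P$ is two-phase.

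Finally, (\ref{eq:finite}) is the restriction of (\ref{eq:problem}) to policies with one on-power per epoch. This class contains all two-phase policies, so they are also exactly the optimal solutions of (\ref{eq:finite}). This completes the proof.

\end{document}
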